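\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ol}{\overline}
\newcommand{\te}{\theta}
\newcommand{\Hte}{H_{\te_0,\te_R}}
\newcommand{\Htes}{H_{\te_0',\te_R'}}
\newcommand{\Lates}{\Lambda_{\te_0,\te_R}^{\te_0',\te_R'}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Symmetrized Perturbation Determinants: Short Proofs]
{Symmetrized Perturbation Determinants and Boundary Data Maps:
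Short Proofs of the Gesztesy--Zinchenko Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two principal theorems of Gesztesy and Zinchenko on
symmetrized perturbation determinants. Their trace formula for operators of
positive-type is derived from one algebraic identity, which relates the
symmetrized operators at two values of the spectral parameter. No operator
square root is differentiated, and neither adjoints nor square roots of the
unperturbed operator are used.

For Schr\"odinger operators on a compact interval, we reduce the symmetrized
determinant to that of the $2\times 2$ boundary data map by eliminating the
derivatives between the two boundary conditions. This requires no Green's
functions, Wronskians, or computation of matrix entries.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

In \cite{GZ12}, Gesztesy and Zinchenko extended the classical formula for the
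logarithmic derivative of a perturbation determinant \cite[Sect.\ IV.3]{GK69} to
pairs $(A,A_0)$ of operators of positive-type whose domains need not be
comparable. They also evaluated the resulting determinant for one-dimensional
Schr\"odinger operators with different boundary conditions. Our purpose is to
prove both results, in full generality, by simpler arguments.

Section \ref{s2} treats the abstract result \cite[Theorem 2.8]{GZ12}, the trace
formula
\begin{align}
\begin{split}
& -\frac{d}{dz}\ln\Big({\det}_{\cH}\Big(\ol{(A-zI)^{1/2}(A_0-zI)^{-1}
(A-zI)^{1/2}}\Big)\Big) \\
& \quad = {\tr}_{\cH}\big((A-zI)^{-1}-(A_0-zI)^{-1}\big).
\end{split} \label{1.1}
\end{align}
Let $F(z)$ be the operator inside the determinant. The original proof splits
$F(z)$ into two factors built from the square roots of $A$, $A_0$, $A^*$, and
$A_0^*$. It shows that these factors are analytic and that $F(\cdot)-I$ is
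analytic in trace norm, computes the derivatives of the factors, and rearranges
the resulting traces. We replace all of these steps by the identity
\begin{equation}
F(z)=E\big[I+(z-w)(I-F(w))(A-zI)^{-1}\big]^{-1}F(w)E^{-1}, \label{1.2}
\end{equation}
where $E=(A-wI)^{1/2}(A-zI)^{-1/2}$. The $z$-dependent square root enters only
through a similarity, so it drops out of the determinant, and \eqref{1.1} is the
first-order term at $z=w$.

Sections \ref{s3} and \ref{s4} concern self-adjoint Schr\"odinger operators
$\Hte$ in $L^2=L^2((0,R);dx)$ with separated boundary conditions, and the
boundary data maps $\Lates(\cdot)$ of Clark, Gesztesy, and Mitrea \cite{CGM10}.
We prove the second principal result, \cite[Theorem 4.1]{GZ12},
\begin{align}
\begin{split}
& {\det}_{L^2}\Big(\ol{(\Htes-zI)^{1/2}(\Hte-zI)^{-1}(\Htes-zI)^{1/2}}\Big) \\
& \quad =\frac{\sin(\te_0)\sin(\te_R)}{\sin(\te_0')\sin(\te_R')}\,
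{\det}_{\bbC^2}\Big(\Lates(z)\Big),
\end{split} \label{1.3}
\end{align}
for all $z\in\rho(\Hte)$, the range stated in the introduction of \cite{GZ12}.
The original proof inserts Krein's resolvent formula, computes a Gram matrix of
solutions in the form inner product, and compares it entry by entry with the
boundary data map. We use a non-symmetric factorization instead, in which the
two square roots cancel by cyclicity of the determinant, so that no Gram matrix
arises. Section \ref{s5} supplies the accompanying trace formula, for which we
claim no novelty.

Regarding earlier work, formula \eqref{1.1} is recalled under its original
hypotheses by Gesztesy, Hofmann, and Nichols \cite{GHN12}, \cite{GHN13}, and we
know of no proof in that generality besides the one in \cite{GZ12}. Formula
\eqref{1.3} was extended to Sturm--Liouville operators with non-separated
boundary conditions by Clark, Gesztesy, Nichols, and Zinchenko
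\cite[Sect.\ 5]{CGNZ14}. The idea of comparing two spectral parameters comes
from the generalized perturbation determinant in \cite{BY93},
\cite[Ch.\ 8]{Ya92}. Writing one resolvent as a bounded operator between square
roots of another is familiar from Tiktopoulos' formula (cf.\ \cite{Si71}). The
solution operators of Section \ref{s3} are the $\gamma$-fields of extension
theory \cite{DM91}, a framework in which Malamud and Neidhardt \cite{MN12}
define perturbation determinants directly in the boundary space. No result of
\cite{CGM10}, \cite{CGNZ14}, or \cite{GZ12} is used in our proofs.

As for notation, $\cH$ and $\cK$ are separable complex Hilbert spaces, $I$ is
the identity operator ($I_2$ in $\bbC^2$), and $\cB(\cH)$ and $\cB_1(\cH)$ are
the bounded and the trace class operators in $\cH$. We write $\dom(T)$,
$\rho(T)$, $\sigma(T)$, and $\ol T$ for the domain, resolvent set, spectrum, and
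closure of $T$. Invertible always means boundedly invertible. Statements in
\cite{GZ12} are numbered as in the arXiv version.

\section{Symmetrized Perturbation Determinants: The Abstract Trace Formula}
\label{s2}

We need three groups of standard facts.

\smallskip\noindent
\textbf{(I)} (See \cite[Chs.\ III, IV]{GK69}, \cite[Ch.\ 3]{Si05}.) The Fredholm
determinant on $I+\cB_1(\cH)$ is multiplicative, invariant under similarity, and
nonzero exactly on the invertible operators. It satisfies
\begin{equation}
{\det}_{\cH}(I+X)=1+{\tr}_{\cH}(X)+O\big(\|X\|_{\cB_1(\cH)}^2\big)
\quad\text{as } \|X\|_{\cB_1(\cH)}\to 0. \label{2.1}
\end{equation}
If $X\colon\cK\to\cH$ is of trace class and $Y\colon\cH\to\cK$ is bounded, then
\begin{equation}
{\tr}_{\cH}(XY)={\tr}_{\cK}(YX),\quad {\det}_{\cH}(I-XY)={\det}_{\cK}(I-YX).
\label{2.2}
\end{equation}

\noindent
\textbf{(II)} If $X,Y\in\cB(\cH)$ and $I-XY$ is invertible, then so is $I-YX$,
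with inverse $I+Y(I-XY)^{-1}X$, and
\begin{equation}
(I-XY)^{-1}X=X(I-YX)^{-1}. \label{2.3}
\end{equation}

\noindent
\textbf{(III)} (See \cite[Ch.\ 3]{Ha06}, \cite[Ch.\ 4]{KZPS76}.) A densely
defined closed operator $T$ in $\cH$ is of \emph{positive-type} if
$(-\infty,0]\subset\rho(T)$ and $\|(T+tI)^{-1}\|\leq c/(1+t)$, $t\geq0$, for
some $c>0$. In this case
\begin{equation}
T^{-1/2}=\frac1\pi\int_0^\infty dt\,t^{-1/2}(T+tI)^{-1}
\quad\text{satisfies}\quad \big(T^{-1/2}\big)^2=T^{-1}, \label{2.4}
\end{equation}
and $T^{1/2}$ is the inverse of $T^{-1/2}$. In particular,
$\dom(T)\subseteq\dom\big(T^{1/2}\big)$.

\smallskip
For densely defined closed operators $A$ and $A_0$ in $\cH$, let
\begin{equation}
\Omega=\{z\in\rho(A_0)\,|\,A-zI \text{ is of positive-type}\}. \label{2.5}
\end{equation}
This set is open: if $A-wI$ is of positive-type with constant $c$ and
$|z-w|\leq 1/(2c)$, then by a Neumann series $A-zI$ is of positive-type with
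constant $2c$. We abbreviate
\begin{equation}
G(z)=(A-zI)^{-1},\quad G_0(z)=(A_0-zI)^{-1},\quad Q(z)=(A-zI)^{-1/2}.
\end{equation}

\begin{hypothesis} \label{h2.1}
Let $A$ and $A_0$ be densely defined and closed in $\cH$, and suppose that for
some $z_0\in\Omega$,
\begin{align}
& \dom(A_0)\subseteq\dom\big((A-z_0I)^{1/2}\big), \label{2.7} \\
& \ol{(A-z_0I)^{1/2}[G(z_0)-G_0(z_0)](A-z_0I)^{1/2}}\in\cB_1(\cH). \label{2.8}
\end{align}
\end{hypothesis}

\begin{remark} \label{r2.2}
This covers the setting of \cite[Hypothesis 2.4, Theorem 2.8]{GZ12}. Put
$\Sigma_\omega=\{re^{i\phi}\,|\,r\geq0,\,|\phi|\leq\omega\}$. In that setting,
for some $t_0\in\bbR$, the operators $T=A+t_0I$ and $T=A_0+t_0I$ are of
positive-type and sectorial of angle $\omega_0\in[0,\pi)$. The latter means that
$\sigma(T)\subseteq\Sigma_{\omega_0}$ and that $\zeta(T-\zeta I)^{-1}$ is
uniformly bounded outside each $\Sigma_\omega$, $\omega\in(\omega_0,\pi)$.
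Moreover, for some real $z_0\leq-t_0$, one assumes \eqref{2.8}, the inclusion
$\dom\big((A_0-z_0I)^{1/2}\big)\subseteq\dom\big((A-z_0I)^{1/2}\big)$, and its
analog for the adjoints. Then $z_0\in\Omega$, and \eqref{2.7} follows from (III).

The points $z$ considered there satisfy $\zeta=z+t_0\notin\Sigma_{\omega_0}$,
and all of them lie in $\Omega$. Indeed, $z\in\rho(A_0)$, and the ray
$\zeta-[0,\infty)$ misses $\Sigma_\omega$ for some $\omega\in(\omega_0,\pi)$, so
that $\|G(z-t)\|\leq c/|\zeta-t|\leq c'/(1+t)$, $t\geq0$.
\end{remark}

We need just one lemma on square roots. It is a form of the classical invariance
of their domains under shifts (cf.\ \cite[Sect.\ 3.1]{Ha06},
\cite[Lemma 2.5]{GZ12}).

\begin{lemma} \label{l2.3}
For $z,w\in\Omega$ there is an invertible $E\in\cB(\cH)$ such that
\begin{equation}
Q(z)=Q(w)E=EQ(w),\quad E^2=I+(z-w)G(z). \label{2.9}
\end{equation}
\end{lemma}
\begin{proof}
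By \eqref{2.4} and the resolvent equation, which also gives
$G(w-t)=G(w)[I-tG(w-t)]$, one has $Q(z)-Q(w)=G(w)B$, where
\begin{equation}
B=\frac{z-w}{\pi}\int_0^\infty dt\,t^{-1/2}[I-tG(w-t)]G(z-t).
\end{equation}
The integrand has norm $O\big(t^{-1/2}(1+t)^{-1}\big)$, so $B$ is bounded. Since
resolvents of $A$ commute, $E=I+Q(w)B$ satisfies $Q(z)=Q(w)E=EQ(w)$. Squaring
gives $G(z)=G(w)E^2$, that is, $E^2=(A-wI)G(z)=I+(z-w)G(z)$. This operator has
the bounded inverse $(A-zI)G(w)$, and hence $E$ is invertible.
\end{proof}

\begin{theorem} \label{t2.4}
Assume Hypothesis \ref{h2.1}. Then for all $z\in\Omega$, the difference
$G(z)-G_0(z)$ is of trace class and
\begin{equation}
F(z)=\ol{(A-zI)^{1/2}(A_0-zI)^{-1}(A-zI)^{1/2}}\in I+\cB_1(\cH). \label{2.11}
\end{equation}
The function $D(z)={\det}_{\cH}(F(z))$ is analytic in $\Omega$, and
\begin{equation}
D'(z)=-D(z)\,{\tr}_{\cH}(G(z)-G_0(z)),\quad z\in\Omega. \label{2.12}
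\end{equation}
In particular, \eqref{1.1} holds at every $z\in\Omega$ at which $F(z)$ is
invertible.
\end{theorem}
\begin{proof}
For $w\in\Omega$, the operator $Q(w)$ maps $\cH$ bijectively onto the dense
subspace $\dom\big((A-wI)^{1/2}\big)$. Hence, for $F\in\cB(\cH)$, the identity
$G_0(w)=Q(w)FQ(w)$ holds if and only if
$\dom(A_0)\subseteq\dom\big((A-wI)^{1/2}\big)$ and the closure $F(w)$ exists and
equals $F$. Hypothesis \ref{h2.1} therefore says that $w=z_0$ has the property
\begin{equation}
G_0(w)=QFQ,\ \text{ where } Q=Q(w) \text{ and } K=I-F\in\cB_1(\cH). \label{2.13}
\end{equation}

Let $w\in\Omega$ be any point with this property. Given $z\in\Omega$, put
$\lambda=z-w$, take $E$ from Lemma \ref{l2.3}, and set
\begin{equation}
M=(I-\lambda FQ^2)E^2=E^2-\lambda FG(z)=I+\lambda KG(z). \label{2.14}
\end{equation}
Since $I-\lambda QFQ=(A_0-zI)G_0(w)$ is invertible, (II) with $X=Q$ and
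$Y=\lambda FQ$ shows that $M$ is invertible and that
\begin{align}
\begin{split}
G_0(z)&=(I-\lambda QFQ)^{-1}QFQ=Q(I-\lambda FQ^2)^{-1}FQ \\
&=QE^2M^{-1}FQ=Q(z)\big[EM^{-1}FE^{-1}\big]Q(z).
\end{split} \label{2.15}
\end{align}
Thus $F(z)=EM^{-1}FE^{-1}$, which is \eqref{1.2}. Both $F$ and
$M^{-1}=I-\lambda KG(z)M^{-1}$ lie in $I+\cB_1(\cH)$, and hence so does $F(z)$.
Taking $w=z_0$, we conclude that every point of $\Omega$ has property
\eqref{2.13}. This proves \eqref{2.11}, and from now on $w\in\Omega$ may be
arbitrary.

By \eqref{2.13} and \eqref{2.2}, $G(w)-G_0(w)=QKQ$ is of trace class, with trace
$\tau={\tr}_{\cH}(KG(w))$. Taking determinants in $F(z)=EM^{-1}FE^{-1}$ and using
\eqref{2.1} and $\|G(z)-G(w)\|=O(|z-w|)$, one obtains, as $z\to w$,
\begin{equation}
D(z)=\frac{D(w)}{{\det}_{\cH}(I+(z-w)KG(z))}
=D(w)\big[1-(z-w)\tau+O\big(|z-w|^2\big)\big]. \label{2.16}
\end{equation}
So $D$ is complex differentiable at $w$, with $D'(w)=-\tau D(w)$. Finally,
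$D(w)\neq0$ whenever $F(w)$ is invertible, which gives \eqref{1.1}.
\end{proof}

\begin{remark} \label{r2.5}
Since $G(z)=QE^2Q$, one has by \eqref{2.2}
\[
{\det}_{\cH}(M)={\det}_{\cH}\big(I+\lambda QKQE^2\big)
={\det}_{\cH}\big((I-\lambda G_0(w))E^2\big).
\]
Hence, for all $z,w\in\Omega$,
\begin{equation}
D(z)=D(w)\,{\det}_{\cH}\big((A-zI)(A-wI)^{-1}(A_0-wI)(A_0-zI)^{-1}\big).
\end{equation}
The last factor is the generalized perturbation determinant of \cite{BY93},
\cite[Ch.\ 8]{Ya92}. In particular, $F(z)$ is invertible either for all
$z\in\Omega$ or for none.
\end{remark}

\section{Boundary Data Maps and Solution Operators} \label{s3}

From now on $R>0$, $V\in L^1((0,R);dx)$ is real-valued, and all angles lie in
$[0,2\pi)$. We write $L^2=L^2((0,R);dx)$ and $H^1=H^1((0,R))$. The maximal
operator and the boundary traces are given by
\begin{align}
& H_{\max}u=-u''+Vu, \notag \\
& \dom(H_{\max})=\big\{u\in L^2\,\big|\,u,u'\in AC([0,R]);\,
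(-u''+Vu)\in L^2\big\}\subset H^1, \\
& \gamma_{\te_0,\te_R}u=\begin{bmatrix}\cos(\te_0)u(0)+\sin(\te_0)u'(0)\\
\cos(\te_R)u(R)-\sin(\te_R)u'(R)\end{bmatrix}, \label{3.2}
\end{align}
and $\Hte$ is the restriction of $H_{\max}$ to the kernel of
$\gamma_{\te_0,\te_R}$. It is classical that $\Hte$ is self-adjoint and bounded
from below, with purely discrete spectrum, and that
\begin{equation}
\dom\big(|\Hte|^{1/2}\big)=H^1\quad\text{if } \sin(\te_0)\sin(\te_R)\neq0
\label{3.3}
\end{equation}
(cf.\ \cite[Sects.\ VI.2.4, VI.2.6]{Ka80}). Given two pairs of angles, we
abbreviate
\begin{equation}
H=\Hte,\quad H'=\Htes,\quad \gamma=\gamma_{\te_0,\te_R},\quad
\gamma'=\gamma_{\te_0',\te_R'}.
\end{equation}

For $z\in\rho(H)$, the map $\gamma$ is injective on the two-dimensional space
$\ker(H_{\max}-zI)$ and so maps it onto $\bbC^2$. Its inverse is the solution
operator $P(z)\colon\bbC^2\to\ker(H_{\max}-zI)$. The \emph{boundary data map}
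$\Lambda(z)=\Lates(z)$ sends the $\gamma$-data of a solution to its
$\gamma'$-data. Thus,
\begin{equation}
\gamma P(z)=I_2,\quad \gamma'P(z)=\Lambda(z),\quad z\in\rho(H). \label{3.5}
\end{equation}
We will use the following standard decomposition.

\begin{lemma} \label{l3.1}
If $z\in\rho(H)$ and $u\in\dom(H_{\max})$, then
\begin{equation}
(H-zI)^{-1}(H_{\max}-zI)u=u-P(z)\gamma u. \label{3.6}
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side is annihilated by $\gamma$, so it lies in $\dom(H)$, and
$H-zI$ maps it to $(H_{\max}-zI)u$.
\end{proof}

\section{Reduction of the Perturbation Determinant for Schr\"odinger Operators}
\label{s4}

In this section $(H'-zI)^{1/2}$ is defined by the spectral theorem. The choice
of branch plays no role.

\begin{theorem} \label{t4.1}
Assume that $\te_0,\te_R\in[0,2\pi)$, $\te_0',\te_R'\in(0,2\pi)\backslash\{\pi\}$,
and $z\in\rho(H)$. Then $\ol{(H'-zI)^{1/2}(H-zI)^{-1}(H'-zI)^{1/2}}$ differs from
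$I$ by a bounded finite-rank operator, and \eqref{1.3} holds.
\end{theorem}
\begin{proof}
Let
\begin{equation}
C=\diag\bigg(\frac{\sin(\te_0)}{\sin(\te_0')},
\frac{\sin(\te_R)}{\sin(\te_R')}\bigg),\quad \beta=\gamma-C\gamma'. \label{4.1}
\end{equation}
By \eqref{3.2}, the derivatives cancel in $\beta u$, which involves only $u(0)$
and $u(R)$. So $\beta$ extends to a bounded map $H^1\to\bbC^2$. Put
$T=(H'-zI)^{1/2}$ and $P=P(z)$. By \eqref{3.3}, $\dom(T)=H^1$, and hence
$TP\colon\bbC^2\to L^2$ is well-defined.

Suppose first that $z\in\rho(H')$. By the closed graph theorem, $T^{-1}$ is
bounded from $L^2$ to $H^1$, so $\beta T^{-1}\colon L^2\to\bbC^2$ is bounded. For
$f\in\dom(T)$, the function $u=T^{-1}f$ lies in $\dom(H')$, so that
$(H_{\max}-zI)u=Tf$ and $\gamma u=\beta u$. Applying $T$ to \eqref{3.6} and
taking the closure gives
\begin{equation}
\ol{T(H-zI)^{-1}T}=I-(TP)\big(\beta T^{-1}\big). \label{4.2}
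\end{equation}
By \eqref{2.2} and \eqref{3.5}, the determinant of this operator equals
\begin{equation}
{\det}_{\bbC^2}(I_2-\beta P)={\det}_{\bbC^2}((\gamma-\beta)P)
={\det}_{\bbC^2}(C\gamma'P)={\det}_{\bbC^2}(C)\,{\det}_{\bbC^2}(\Lambda(z)),
\label{4.3}
\end{equation}
which is \eqref{1.3}.

If $z$ is an eigenvalue of $H'$, both sides of \eqref{1.3} vanish. To see this,
let $\Pi$ be the orthogonal projection onto $\ker(T)=\ker(H'-zI)$, and let $T^+$
be the inverse of $T$ on $\ker(T)^\perp$, extended by zero. The argument for
\eqref{4.2}, with $u=T^+f$, gives
$\ol{T(H-zI)^{-1}T}=I-\Pi-(TP)(\beta T^+)$. This finite-rank perturbation of $I$
annihilates $\ker(T)\neq\{0\}$, so its determinant is zero. On the other hand, a
nonzero $v\in\ker(H'-zI)$ satisfies $v=P\gamma v$, whence $\gamma v\neq0$ and
$\Lambda(z)\gamma v=\gamma'v=0$.
\end{proof}

\begin{remark} \label{r4.2}
$(i)$ Neither $C$ nor $\beta$ is inverted. Dirichlet conditions for $H$, and
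endpoints at which the conditions for $H$ and $H'$ agree, therefore need no
separate discussion. \\
$(ii)$ For $z\in\rho(H)\cap\rho(H')$, the proof uses self-adjointness only to
provide a closed square root $T$ of $H'-zI$ with domain $H^1$. It applies
unchanged to complex potentials and angles whenever such a root exists; see
\cite{GHN13} for the square root domains in that case.
\end{remark}

\section{The Trace Formula in Terms of Boundary Data Maps} \label{s5}

In the absence of Dirichlet conditions, Theorems \ref{t2.4} and \ref{t4.1}
together express the trace of the resolvent difference through
$\Lambda(\cdot)$. By \cite[Theorem 5.2]{GZ12}, the resulting formula holds for
all angles. For completeness we include the usual finite-rank argument, which
needs only Lemma \ref{l3.1}.

\begin{theorem} \label{t5.1}
Assume that $\te_0,\te_R,\te_0',\te_R'\in[0,2\pi)$ and
$z\in\rho(H)\cap\rho(H')$. Then
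\begin{equation}
{\tr}_{L^2}\big((H'-zI)^{-1}-(H-zI)^{-1}\big)
=-\frac{d}{dz}\ln\big({\det}_{\bbC^2}(\Lambda(z))\big). \label{5.1}
\end{equation}
\end{theorem}
\begin{proof}
Since $\gamma'$ is injective on $\ker(H_{\max}-zI)$, the matrix $\Lambda(z)$ is
invertible, and $P(z)\Lambda(z)^{-1}$ is the solution operator for $\gamma'$.
Lemma \ref{l3.1} for $H'$, applied to $u=(H-zI)^{-1}f$, $f\in L^2$, yields
\begin{equation}
(H'-zI)^{-1}-(H-zI)^{-1}=-P(z)\Lambda(z)^{-1}\gamma'(H-zI)^{-1}. \label{5.2}
\end{equation}
As $P(z)\Lambda(z)^{-1}$ is injective on $\bbC^2$, this also shows that
$\gamma'(H-zI)^{-1}$ is bounded. Next, \eqref{3.6} applied to the range of
$P(\zeta)$, $\zeta\in\rho(H)$, gives
\begin{equation}
P(\zeta)-P(z)=(\zeta-z)(H-zI)^{-1}P(\zeta). \label{5.3}
\end{equation}
By a Neumann series, $P(\zeta)\to P(z)$ as maps into $L^2$ when $\zeta\to z$.
Applying $\gamma'$ to \eqref{5.3} therefore gives
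$(d/dz)\Lambda(z)=\gamma'(H-zI)^{-1}P(z)$. By \eqref{2.2}, the trace of
\eqref{5.2} is $-{\tr}_{\bbC^2}\big(\Lambda(z)^{-1}(d/dz)\Lambda(z)\big)$, and
Jacobi's formula for matrices proves \eqref{5.1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY93} M.\ Sh.\ Birman and D.\ R.\ Yafaev, {\it The spectral shift
function. The work of M.\ G.\ Krein and its further development},
St.\ Petersburg Math.\ J. {\bf 4}, 833--870 (1993).

\bibitem{CGM10} S.\ Clark, F.\ Gesztesy, and M.\ Mitrea, {\it Boundary data maps
for Schr\"odinger operators on a compact interval}, Math.\ Model.\ Nat.\ Phenom.
{\bf 5}, No.\ 4, 73--121 (2010).

\bibitem{CGNZ14} S.\ Clark, F.\ Gesztesy, R.\ Nichols, and M.\ Zinchenko,
{\it Boundary data maps and Krein's resolvent formula for Sturm--Liouville
operators on a finite interval}, Oper.\ Matrices {\bf 8}, 1--71 (2014);
arXiv:1204.3314.

\bibitem{DM91} V.\ A.\ Derkach and M.\ M.\ Malamud, {\it Generalized resolvents
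and the boundary value problems for Hermitian operators with gaps},
J.\ Funct.\ Anal. {\bf 95}, 1--95 (1991).

\bibitem{GHN12} F.\ Gesztesy, S.\ Hofmann, and R.\ Nichols, {\it On stability of
square root domains for non-self-adjoint operators under additive
perturbations}, arXiv:1212.5661.

\bibitem{GHN13} F.\ Gesztesy, S.\ Hofmann, and R.\ Nichols, {\it On square root
domains for non-self-adjoint Sturm--Liouville operators}, Methods Funct.\ Anal.\
Topology {\bf 19}, 227--259 (2013); arXiv:1305.2650.

\bibitem{GZ12} F.\ Gesztesy and M.\ Zinchenko, {\it Symmetrized perturbation
determinants and applications to boundary data maps and Krein-type resolvent
formulas}, Proc.\ London Math.\ Soc.\ (3) {\bf 104}, 577--612 (2012);
arXiv:1007.4605.

\bibitem{GK69} I.\ C.\ Gohberg and M.\ G.\ Krein, {\it Introduction to the Theory
of Linear Nonselfadjoint Operators}, Amer.\ Math.\ Soc., Providence, RI, 1969.

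\bibitem{Ha06} M.\ Haase, {\it The Functional Calculus for Sectorial Operators},
Birkh\"auser, Basel, 2006.

\bibitem{Ka80} T.\ Kato, {\it Perturbation Theory for Linear Operators},
corr.\ printing of the 2nd ed., Springer, Berlin, 1980.

\bibitem{KZPS76} M.\ A.\ Krasnoselskii, P.\ P.\ Zabreiko, E.\ I.\ Pustylnik, and
P.\ E.\ Sobolevskii, {\it Integral Operators in Spaces of Summable Functions},
Noordhoff, Leyden, 1976.

\bibitem{MN12} M.\ M.\ Malamud and H.\ Neidhardt, {\it Perturbation determinants
and trace formulas for singular perturbations}, arXiv:1212.6887.

\bibitem{Si71} B.\ Simon, {\it Quantum Mechanics for Hamiltonians Defined as
Quadratic Forms}, Princeton Univ.\ Press, Princeton, NJ, 1971.

\bibitem{Si05} B.\ Simon, {\it Trace Ideals and Their Applications}, 2nd ed.,
Amer.\ Math.\ Soc., Providence, RI, 2005.

\bibitem{Ya92} D.\ R.\ Yafaev, {\it Mathematical Scattering Theory. General
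Theory}, Amer.\ Math.\ Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
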